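# Certified learning of directed percolation from non-steady-state configurations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neural networks trained on short histories of directed percolation (DP) reproduce its threshold and correlation exponents. The evidence is numerical, however, and supervised training takes the threshold as an input. We prove that non-steady-state configurations suffice, without labels and in every spatial dimension. If, at a single time $n$, the accumulated density is less than $1+\eta_0$ times $n$ times the current density, then the system is in the active phase. Here $\eta_0>0$ is an absolute constant. The same data give the stationary density and, within a factor of two, the integrated relaxation time. It follows that a fixed network of two linear neurons classifies the phase with a prescribed error probability, or abstains. Its verdicts give a rigorous confidence interval for $p_c$, and consistent estimates of $\nu_\parallel$, $\nu_\perp$ and $\beta$ when the relevant power laws exist. The constants are explicit but far from practical, and no simulations are reported.

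## I. Introduction

Machine learning (ML) is now a common way of locating phase transitions from raw configurations [1,2]. It is particularly attractive out of equilibrium, where reaching a steady state is expensive. The standard test case is directed percolation (DP) [3].

Shen, Li, Deng and Zhang [4] found that non-steady-state images of bond DP in (1+1) and (2+1) dimensions allow a network to reproduce the threshold and both correlation exponents. Later work used transfer learning [5], Siamese networks [6], multi-branch autoencoders [7] and Transformers [8]. These studies read off $p_c$ from crossings or fits, and the supervised ones label their data with its known value. None bounds the probability of a wrong conclusion about the infinite system. The same is true of the traditional practice of watching a decay curve level off [3,9].

On the rigorous side, Bezuidenhout and Grimmett [10] characterized survival by a finite space-time condition. Their condition involves fully occupied seed boxes, and their proof does not relate the scale at which it first holds to a relaxation time. In (1+1) dimensions, planarity gives scale-invariant crossing criteria [11]. Turning finite-size criteria into confidence intervals is an established method for planar DP [12] and for undirected percolation [13]. Closest in spirit to this paper is recent work of Feng [14], who excludes scales on which the critical one-arm probability of undirected percolation is almost constant. We know of no criterion for DP in (2+1) dimensions that has been proved to take effect at the relaxation time. Can the phase be certified that early, from the density alone?

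In this work we show that it can, with constants independent of the dimension and of the distance to $p_c$ (Theorem 1). The proof borrows three classical devices: restarting from a living site [15], splitting an unlikely event by the Harris inequality in order to steer a cluster [10], and conditioning on a cluster [16]. It does not use the theorems of [10] or [14].

Sec. II.A defines the model. Sec. II.B states the finite-time criteria and builds the network. Sec. II.C derives the guarantees for the phase, the threshold and the exponents. Sec. III proves Theorem 1, and Sec. IV concludes.

## II. Certified Learning of Directed Percolation

### A. The Model of DP

Fix $d\ge1$ and $0<p<1$. Each site $(x,t)$, with $x\in\mathbb Z^d$, has bonds to $(x+e,t+1)$ for $e\in\{-1,1\}^d$. Bonds are open independently with probability $p$. For $d=1,2$ these are the lattices with $p_c\approx0.6447$ and $0.2873$ studied in [4].

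The cluster of a site is the set reached from it by open paths. Let $X_t^A$ be the occupied set at time $t$ when the initial set is $A$, and put $X_t=X_t^{\{0\}}$. Let $\mathcal F_t$ be generated by the bonds ending at or before time $t$. We use the Harris inequality [17]: two decreasing events are positively correlated, and an increasing and a decreasing event are negatively correlated.

By time reversal, the density at time $t$ from a fully occupied lattice equals
$$\rho_t=P(X_t\ne\emptyset).$$
It decreases to the stationary density $\rho_\infty$, and $p_c=\sup\{p:\rho_\infty=0\}$.

Let $\pi(r)$ be the probability that the cluster of the origin ever reaches $x_1=r$. The correlation time, and for $p<p_c$ the correlation length, are defined by
$$\frac1{\xi_\parallel}=-\lim_{t\to\infty}\frac{\ln(\rho_t-\rho_\infty)}t,\qquad \frac1{\xi_\perp}=-\lim_{r\to\infty}\frac{\ln\pi(r)}r .$$

To see that the limits exist, put $u_t=\rho_{t-1}-\rho_t$. By the Markov property, $\rho_t$ and $\pi(r)$ are supermultiplicative. So is $pu_t$, because $u_{t+t'}\ge P(|X_t|=1)u_{t'}\ge pu_tu_{t'}$. Fekete's lemma gives their exponential rates, and summing the $u_t$ gives that of $\rho_t-\rho_\infty$. It also gives
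$$u_t\le p^{-1}e^{-t/\xi_\parallel},\qquad\text{and for }p<p_c:\quad \rho_t\le e^{-t/\xi_\parallel},\quad \pi(r)\le e^{-r/\xi_\perp}.\tag{1}$$
It is known that $\xi_\parallel<\infty$ for $p<p_c$ [18].

Our main observable is
$$R_n=\frac1{\rho_n}\sum_{t=0}^n\rho_t-n=1+\sum_{t<n}\frac{\rho_t-\rho_n}{\rho_n}.\tag{2}$$
It increases to a limit $R_\infty$, which is infinite if $\rho_\infty=0$. Otherwise
$$R_\infty=1+\sum_{t\ge0}\frac{\rho_t-\rho_\infty}{\rho_\infty}.$$
This is the integrated, or nonlinear, relaxation time [19], normalized here by the stationary density.

### B. Methods of Classification

Set $\eta_0=10^{-300}$. We have made no attempt to optimize this number.

**Theorem 1 (active phase).** *Let $d\ge1$ and $0<p<1$. If $\eta=R_n/n<\eta_0$ for one $n\ge1$, then*
$$p>p_c,\qquad \rho_\infty\le\rho_n\le(1+\eta)\rho_\infty,\qquad R_n\le R_\infty\le2R_n .$$

The proof is in Sec. III. If $\rho_\infty>0$, then $R_n/n\to0$, so the criterion is also necessary. In particular, it recovers the result $\rho_\infty(p_c)=0$ of [10]. It holds for every $n>R_\infty/\eta_0$ and for no $n\le R_\infty/(2\eta_0)$. The time needed for certification is therefore the relaxation time, up to absolute constants.

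The absorbing side needs only a standard doubling argument. For $r\in\{1,2,\dots,\infty\}$, let $g(r,n)$ be the probability that the cluster of the origin survives $n$ steps or reaches $x_1=r$. Thus $g(\infty,n)=\rho_n$.

**Proposition 2 (absorbing phase).** *If $4(n+1)g(r,n)<1$, then $p<p_c$, $\xi_\parallel\le n/\ln2$ and $\xi_\perp\le r/\ln2$.*

*Proof.* Order the lattice paths from the origin, stopped on first reaching $x_1=r$ or $t=n$. Let $\Gamma$ be the first open one.

Suppose an open path reaches $x_1=2r$ or $t=2n$. After its last site on $\Gamma$, it advances by $r$ in $x_1$ or by $n$ in time, using no bond of $\Gamma$. Given that a path $\gamma$ is open, $\{\Gamma=\gamma\}$ is a decreasing event of the other bonds. The Harris inequality and a sum over the at most $n+1$ sites of $\gamma$ give
$$g(2r,2n)\le(n+1)g(r,n)^2 .$$

Hence $b(r,n)=2(n+1)g(r,n)$ satisfies $b(2r,2n)\le b(r,n)^2$, and $g(2^kr,2^kn)\le2^{-2^k}$. This bounds both $\rho_{2^kn}$ and $\pi(2^kr)$. Since $g(r,n)$ is a polynomial in $p$, the hypothesis also holds at some $p'>p$. Thus $p<p_c$. ∎

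The network receives images with rows $t=0,\dots,n$, started from a fully occupied state. Let $\hat\rho_t$ be the density of row $t$, averaged over the images. There is no hidden layer, and the two outputs are
$$y_0=\frac1{16}-(n+1)\hat\rho_n,\qquad y_1=\Big(1+\frac{\eta_0}2\Big)n\hat\rho_n-\sum_{t=0}^n\hat\rho_t .\tag{3}$$
The verdict is *absorbing* if $y_0\ge0$, *active* if $y_0<0\le y_1$, and *undecided* otherwise. The rule involves neither $p_c$ nor $d$, and it is not trained.

### C. Data Sets and Results

For each $p$ we take $M$ independent images on a periodic lattice of side $L>2n$. The backward cone of a site does not wrap around the lattice, so $E\hat\rho_t=\rho_t$ exactly.

#### 1. Learning DP phases

**Theorem 3.** *Let $0<\alpha<1$ and $M\ge4\cdot10^4\eta_0^{-2}(n+1)\ln(4/\alpha)$. With probability at least $1-\alpha$, both statements below hold.*

*(a) The verdict "absorbing" implies $p<p_c$, $(n+1)\rho_n<1/8$ and $n\ge\xi_\parallel\ln2$. It is returned whenever $p<p_c$ and $n\ge\xi_\parallel\ln[32(n+1)]$.*

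*(b) The verdict "active" implies $p>p_c$, $n>R_\infty/(2\eta_0)$ and $|\hat\rho_n/\rho_\infty-1|\le2\eta_0$. It is returned whenever $n\ge4R_\infty/\eta_0$.*

*Proof.* Put $\mu_0=1/[32(n+1)]$ and $\kappa=\eta_0/20$. Let $\bar Y$ be the average of $M$ independent copies of a variable in $[0,1]$ with mean $\mu$. Bernstein's inequality gives
$$P\big(|\bar Y-\mu|>\kappa\max(\mu,\mu_0)\big)\le2e^{-M\kappa^2\mu_0/3}\le\alpha/2 .\tag{4}$$
Apply this to the density of the last row and to the density of the whole image. Assume that neither deviation occurs.

Then $y_0\ge0$ implies $\rho_n<4\mu_0$, and $\rho_n\le\mu_0$ implies $y_0\ge0$. Part (a) follows from Proposition 2 and (1).

If $y_0<0$, both means exceed $\mu_0$. The ratio $\sum_t\hat\rho_t/(n\hat\rho_n)$ is then within a factor $(1+\kappa)/(1-\kappa)\le1+\eta_0/9$ of $1+R_n/n$. So $y_1\ge0$ implies $R_n<\eta_0n$, and Theorem 1 applies. Conversely, if $n\ge4R_\infty/\eta_0$, then $\rho_\infty>0$, so $y_0<0$ by (a). Also $R_n\le\eta_0n/4$, so $y_1\ge0$. ∎

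#### 2. Learning the threshold and the exponents

For $n\ge2$, run the network at every multiple of $n^{-2}$ in $(0,1)$, with $\alpha=n^{-4}$. This takes $M=O(n\ln n)$ images per point. Let $p_-(n)$ be the largest point declared absorbing and $p_+(n)$ the smallest declared active, with default values $0$ and $1$.

At $p_-(n)$, also generate $M$ images from a single seed. Let $r_n$ be the least $r\ge1$ such that at most a fraction $1/[16(n+1)]$ of them reach $x_1=r$.

**Theorem 4.** *In every dimension,*
$$P\big(p_-(n)<p_c<p_+(n)\big)\ge1-n^{-2},$$
*and $p_\pm(n)\to p_c$ almost surely.*

*Suppose further that*
$$\xi_\parallel=(p_c-p)^{-\nu_\parallel+o(1)},\quad \xi_\perp=(p_c-p)^{-\nu_\perp+o(1)}\qquad(p\uparrow p_c),$$
$$R_\infty=(p-p_c)^{-\nu_R+o(1)},\quad \rho_\infty=(p-p_c)^{\beta+o(1)}\qquad(p\downarrow p_c),$$
*with $\nu_\parallel,\nu_R>1/2$ and $\nu_\perp>0$. Then, almost surely,*
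$$p_c-p_-(n)=n^{-1/\nu_\parallel+o(1)},\qquad r_n=n^{\nu_\perp/\nu_\parallel+o(1)},\tag{5}$$
$$p_+(n)-p_c=n^{-1/\nu_R+o(1)},\qquad \hat\rho_n\big|_{p_+(n)}=n^{-\beta/\nu_R+o(1)}.\tag{6}$$
*Each formula requires only the exponents that appear in it.*

*Proof.* Coverage follows from Theorem 3 and a union bound. By Borel–Cantelli, the conclusions of Theorem 3 hold at all grid points for all large $n$.

Fix $p<p_c$. Since $\xi_\parallel$ is finite and monotone below $p_c$, all grid points below $p$ are eventually declared absorbing. Now fix $p>p_c$. The criterion of Theorem 1 holds at some fixed time throughout a neighborhood of $p$, so $R_\infty$ is bounded there. The grid points in that neighborhood are eventually declared active. This proves convergence.

For small $\epsilon>0$ and large $n$, a grid point at distance about $n^{-1/\nu_\parallel+\epsilon}$ below $p_c$ is declared absorbing by Theorem 3(a). The same theorem gives $\xi_\parallel(p_-(n))\le n/\ln2$. These two facts give the first formula in (5). Theorem 3(b) gives both formulas in (6) in the same way.

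For $r_n$, apply (4) for each $r\le n$, at a total error of at most $n\alpha$. The true probability of reaching $r_n$ within $n$ steps is then below $1/[8(n+1)]$, and so is $\rho_n$. Proposition 2 and (1) give, at $p_-(n)$,
$$\xi_\perp\ln2\le r_n\le1+\xi_\perp\ln[32(n+1)].$$
The second formula in (5) follows. ∎

The exponents can be extracted without knowing $p_c$. Indeed, (5) gives $p_-(n^2)-p_-(n)=n^{-1/\nu_\parallel+o(1)}$, and (6) gives the analogue for $p_+$.

#### 3. Resolution in terms of the correlation time

Scaling theory predicts $\nu_R=\nu_\parallel$. We do not prove this. With more samples, however, the width of the interval can be bounded using $\xi_\parallel$ alone.

**Corollary 5.** *If $n\ge100/\eta_0$, $\rho_n\ge1/(64n)$ and $u_n\le n^{-3d-6}$, then $p>p_c$.*

*Proof.* Suppose the cluster of the origin dies exactly at step $m\ge n$. On a longest open path, the site at time $m-n$ has a cluster that dies exactly at its $n$th step. There are at most $m^d$ possible sites, so $u_m\le m^du_n$.

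Take $N=n^3$. Then $\rho_n-\rho_N\le N^{d+1}u_n\le n^{-3}\le\rho_n/n$. Also $\sum_{t\le N}\rho_t\le n+N\rho_n\le(1+64/n)N\rho_n$. Therefore
$$1+\frac{R_N}N\le\frac{1+64/n}{1-1/n}<1+\eta_0,$$
and Theorem 1 applies. ∎

For $n\ge100/\eta_0$, generate $M'=\lceil4n^{3d+6}\ln n\rceil$ single-seed images of depth $n$ at each undecided grid point. Declare the point active if none of them dies exactly at step $n$.

On the event used in Theorem 3, an undecided point has $\rho_n>\mu_0\ge1/(64n)$. By Corollary 5, the additional error probability is at most $n^{-4}$ per point. By (1), the test misses an active point with probability at most $M'e^{-n/\xi_\parallel}/p$, which is summable when $\xi_\parallel\le n^{1-\epsilon}$.

The enlarged procedure thus covers $p_c$ with probability at least $1-2n^{-2}$. If $\xi_\parallel\le|p-p_c|^{-\nu+o(1)}$ on both sides of $p_c$, with $\nu>1/2$, then almost surely
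$$p_+(n)-p_-(n)\le n^{-1/\nu+o(1)}.\tag{7}$$

## III. Proof of the Active-Phase Criterion

We show that a nearly flat density curve becomes flatter when the time is doubled. The key estimate is uniform in the initial set.

**Proposition 6.** *Let $K\ge10^6$ be an integer, and suppose $R_N\le K^{-50}N$. For every finite $A$,*
$$P\big(X^A_{\lfloor N/2\rfloor}\ne\emptyset,\ X^A_{2N}=\emptyset\big)\le K^{-53}.$$

Flatness means that little time is lost by restarting from living sites until one of them has a long-lived cluster. We use this to establish activity in $K$ separated slabs. We then show that these slabs are very unlikely to become empty together.

In Secs. III.A–C, assume the hypothesis of Proposition 6 and put
$$s=\lfloor N/K^6\rfloor,\qquad T=K^2s,\qquad \zeta=K^{-21},\qquad f=2K^{-44}.$$
Since $R_N\ge1$, we have $N\ge K^{50}$. Hence $K^4T\le N\le2K^4T$ and $R_N\le fs$. For $s\le\ell\le N$, definition (2) gives
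$$\sum_{t<\ell}\rho_t\le(\ell+R_N)\rho_N\le2\ell\rho_N,\qquad \rho_s\le(1+f)\rho_N.\tag{8}$$
Write $P_*=P(\,\cdot\mid X_s\ne\emptyset)$. Then $P_*(X_N=\emptyset)\le f$.

### A. Restarting from Living Sites

Fix $s\le\ell\le N$, $0<\gamma\le1$ and a bounded window of times. At each time $t$ in the window, a rule depending only on $\mathcal F_t$ may make an *offer*. An offer consists of a site $y\in X_t^A$ and a *success event*. This event must be determined by the first $\ell$ steps of the cluster of $(y,t)$, and must have probability at least $\gamma\rho_N$ given $\mathcal F_t$.

The first *trial* starts at the first offer. It follows the offered cluster until that cluster is empty or has age $\ell$. If the success event occurred, we stop. Otherwise the next trial starts at the first offer made at or after the end of this one. Offers are counted whether or not they start a trial.

**Lemma 7.** *The probability that there are at least $m$ offers and no successful trial is at most $e^{-\gamma m/(4\ell)}$.*

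*Proof.* Condition on the past at the start of a trial. By (8), its duration $\Delta\le\ell$ has mean $\sum_{t<\ell}\rho_t\le2\ell\rho_N$. Put $\lambda=\gamma/(4\ell)$. Then $e^{\lambda\Delta}\le1+2\lambda\Delta$, so
$$E\big[e^{\lambda\Delta}\mathbf 1_{\rm failure}\big]\le1+4\lambda\ell\rho_N-\gamma\rho_N=1 .$$
Trials do not overlap in time. The product of these factors over all trials therefore has mean at most $1$. If all trials fail, their intervals $[\text{start},\text{end})$ cover every offer time, so their total duration is at least $m$. Markov's inequality completes the proof. ∎

As a first application, for every finite $A$,
$$P\big(X_T^A\ne\emptyset,\ X_{2T}^A=\emptyset\big)\le\zeta^2.\tag{9}$$
Indeed, offer an occupied site at each $t<T/2$ at which one exists. Take $\ell=s$, and let success mean survival to age $s$, so that $\gamma=1$. Survival to $T$ without a success has probability at most $e^{-K^2/8}$. Given that a particular trial succeeds, its cluster dies by age $2T$ with probability at most $f$. Summing over the possible successful trials bounds (9) by $e^{-K^2/8}+f\le\zeta^2$.

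### B. Establishing Separated Zones

For $t\ge s$, let $q_t(v)=P_*(X_t\text{ contains a site with }|x_1|>v)$. Let $w$ be the least nonnegative integer with
$$\sum_{t=s}^{3T}q_t(w)\le\frac T{100}.\tag{10}$$
Clearly $w\le3T$. At odd times every occupied site has $x_1\ne0$, so $q_t(0)\ge1-f$ for odd $t\in[s,3T]$. Hence $w\ge1$.

**Lemma 8.** *(a) With $P_*$-probability at least $1/1200$, $X_t$ meets $\{x_1\ge w\}$ for at least $T/400$ times $t\in[s,3T]$.*

*(b) Let $s\le a\le T$. Let $D_\pm$ be the event that $X_t$ meets $\{0\le\pm x_1\le w\}$ for fewer than $T/4$ times $t\in[a,a+T)$. For each sign,*
$$P_*\big(P(D_\pm\mid\mathcal F_s)\le\zeta\big)\ge1/4 .$$

*Proof.* (a) Let $Y\le3T$ count these times. Minimality of $w$ and reflection symmetry give $E_*Y>T/200$. The claim follows from $E_*Y\le T/400+3T\,P_*(Y\ge T/400)$.

(b) Let $D_0$ be the event that $X_t$ meets $\{|x_1|>w\}$ for fewer than $T/2$ times in $[a,a+T)$. The events $D_+,D_-,D_0$ are decreasing, and together they imply $X_{2T}=\emptyset$. The Harris inequality for the bonds after time $s$ gives
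$$P(D_+|\mathcal F_s)\,P(D_-|\mathcal F_s)\,P(D_0|\mathcal F_s)\le P(X_{2T}=\emptyset|\mathcal F_s).$$

By (10), $P_*(D_0^c)\le1/50$. So the third factor is below $1/2$ with $P_*$-probability at most $1/25$. The right side exceeds $\zeta^2/2$ with $P_*$-probability at most $2f/\zeta^2=4K^{-2}$. Thus, with $P_*$-probability at least $1/2$, one of the first two factors is at most $\zeta$. Symmetry gives at least $1/4$ for each. ∎

We use the following terms.

- A *zone* is a slab $\{c\le x_1\le c+2w\}$ with $c\in\mathbb Z$.
- *Block $j$* is the time interval $[jT,(j+1)T)$.
- A zone is *busy* in a block if $X_t^A$ meets it for at least $T/4$ times in that block.

**Lemma 9.** *Suppose that at some times $t$ in block $j$, a rule depending only on $\mathcal F_t$ proposes a site of $X_t^A$ and a zone containing it. One of the proposed zones can be selected, using only $\mathcal F_{(j+1)T}$, so that*
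$$P\big(\text{at least }T/1600\text{ proposals, and the selected zone is not busy in block }j+1\big)\le2\zeta .$$

*Proof.* Use the proposals at times $t\le(j+1)T-s$ as offers, with $\ell=s$. A zone containing $y$ contains one of the two slabs $\{0\le\pm(x_1-y_1)\le w\}$. Choose such a sign. As the success event, take the translate of $\{P(D_\pm|\mathcal F_s)\le\zeta\}$ with $a=(j+1)T-t$. Lemma 8(b) allows $\gamma=1/4$.

If there are at least $T/1600$ proposals, there are at least $T/3200$ offers. The probability of this without a success is at most $e^{-K^2/51200}\le\zeta$. Select the zone of the successful trial, or the first proposed zone if no trial succeeds. Given the past at the end of a successful trial, its zone fails to be busy in block $j+1$ with probability at most $\zeta$. ∎

In particular, for any $\mathcal F_{jT}$-measurable zone $Z$,
$$P(Z\text{ is busy in block }j\text{ but not in block }j+1)\le2\zeta.\tag{11}$$

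**Lemma 10.** *Put $J=(5K+1)K^2$. There are $\mathcal F_{JT}$-measurable zones $Z_0,\dots,Z_{5K}$, possibly undefined, whose left ends satisfy $c_i\ge c_{i-1}+w$, with the following property. Let $B_j$ be the event that all are defined and busy in block $j$. For $J\le j\le4K^4$,*
$$P\big(X_T^A\ne\emptyset,\ B_j^c\big)\le50K^5\zeta .$$

*Proof.* Select $Z_0$ by Lemma 9 in block $0$. At each time, propose an occupied site $y$, if there is one, and the zone with left end $y_1$.

For $1\le i\le5K$, *stage $i$* consists of the blocks $iK^2\le j<(i+1)K^2$. Suppose $Z_{i-1}$ is defined. During stage $i$, propose whenever possible an occupied site with $y_1\ge c_{i-1}+w$, together with the zone with left end $y_1$. Apply Lemma 9 in every block of the stage. Let $Z_i$ be the zone selected in the first block with at least $T/1600$ proposals, if such a block exists.

On $\{X_T^A\ne\emptyset\}$, all the events $B_j$ occur unless one of three things happens.

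1. The failure event of Lemma 9 occurs in one of these blocks. This has probability at most $2\zeta J\le2K^5\zeta$.

2. For some $j<4K^4$, a zone $Z_i$ selected before block $j$ is busy in block $j$ but not in block $j+1$. By (11), this has probability at most $2\zeta(5K+1)\cdot4K^4\le42K^5\zeta$.

3. For some $i$, the zone $Z_{i-1}$ is busy throughout stage $i$, but $Z_i$ is undefined.

For the third case, offer occupied sites of $Z_{i-1}$ in all but the last three blocks of the stage. There are at least $K^2T/8$ offers. Use $\ell=3T$ and the translated event of Lemma 8(a), with $\gamma=1/1200$.

A successful trial meets $\{x_1\ge c_{i-1}+w\}$ at least $T/400$ times within four blocks of the stage. One of those blocks then has at least $T/1600$ proposals, so $Z_i$ is defined. By Lemma 7, the third case has probability at most $5Ke^{-K^2/115200}\le5K\zeta$. Adding the three bounds proves the lemma. ∎

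### C. Simultaneous Extinction

Different zones are not independent, because (10) allows clusters to make long excursions at rare times. The next inequality needs control at only one time.

**Lemma 11.** *Let $A'\subset A$ be finite, and let $H,H'\subset\mathbb Z^d$ be disjoint. Put $G=\{\emptyset\ne X_t^{A'}\subset H\}$. Then*
$$P\big(X_t^A\cap(H\cup H')=\emptyset\big)\le\big(1-P(G)\big)\,P\big(X_t^A\cap H'=\emptyset\big).$$

*Proof.* Let $D=\{X_t^A\cap H'=\emptyset\}$, and let $\mathcal C$ be the space-time cluster of $A'$ up to time $t$. The event $\{\mathcal C=C\}$ depends only on bonds starting in $C$, and it determines whether $G$ occurs.

Fix $C$ for which $G$ occurs. On $\{\mathcal C=C\}$, an open path that touches $C$ stays in $C$, so at time $t$ it lies in $H$. Hence, on this event, $D$ coincides with
$$D_C=\{\text{no open path from }A\times\{0\}\text{ to }H'\times\{t\}\text{ avoids }C\}.$$
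The event $D_C$ contains $D$ and depends only on bonds starting outside $C$. So $P(D\mid\mathcal C=C)=P(D_C)\ge P(D)$. Summing over $C$ gives $P(D\cap G)\ge P(D)P(G)$. The event in the lemma is contained in $D\setminus G$. ∎

**Lemma 12.** *For $J\le j\le4K^4$,*
$$P\big(B_j,\ X^A_{(j+3)T}=\emptyset\big)\le2^{-K}+Ke^{-K}.$$

*Proof.* Condition on $\mathcal F_{jT}$, with all zones defined, and put $t_*=(j+3)T$. Use the $K$ zones $Z_{5i}$, $1\le i\le K$. Widen each by $w$ on both sides. Their left ends differ by at least $5w$ and $w\ge1$, so the resulting slabs $H_i$ are disjoint.

For each $i$, offer an occupied site $y\in Z_{5i}$, when one exists, at those times $t$ in block $j$ with $q_{t_*-t}(w)\le1/10$. By (10), this excludes at most $T/10$ times. A busy zone therefore yields at least $T/8$ offers.

Take $\ell=s$. Call a trial successful if, given its state at age $s$, the following has conditional probability at least $1/2$: at time $t_*$ its cluster is nonempty and contained in $\{|x_1-y_1|\le w\}$. Given only survival to age $s$, that event fails with probability at most $1/10+f\le1/4$. Markov's inequality therefore allows $\gamma=1/2$.

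Run the $K$ sequences of trials on the same bonds. Let $\sigma_i<t_*$ be the end of the successful trial of sequence $i$, and put $\sigma_i=\infty$ if there is none. Lemma 7 and a union bound give
$$P(B_j,\ \text{some }\sigma_i=\infty)\le Ke^{-K^2/64}\le Ke^{-K}.$$

For $I\subset\{1,\dots,K\}$, let $U_t(I)$ be the conditional probability, given $\mathcal F_t$, that $X^A_{t_*}$ misses $\bigcup_{i\in I}H_i$. For fixed $I$, this is a martingale. On $\{\sigma_i=t\}$, apply Lemma 11 from time $t$, with $A'$ the current state of the successful trial. This gives
$$U_t(I\cup\{i\})\le\tfrac12U_t(I)\qquad\text{for all }I\not\ni i.\tag{12}$$

Put $I_t=\{i:\sigma_i\le t\}$ and $\Phi_t=2^{|I_t|}U_t(I_t)$. Applying (12) to each index added at time $t+1$ gives $\Phi_{t+1}\le2^{|I_t|}U_{t+1}(I_t)$. Thus $\Phi_t$ is a nonnegative supermartingale with $\Phi_{jT}=1$. If all $\sigma_i$ are finite and $X^A_{t_*}=\emptyset$, then $\Phi_{t_*}=2^K$. That event has probability at most $2^{-K}$. ∎

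*Proof of Proposition 6.* Let $J\le j\le4K^4$. The event in Lemma 10 belongs to $\mathcal F_{(j+1)T}$. On it, apply (9) from time $(j+1)T$. On $B_j$, apply Lemma 12. We obtain
$$P\big(X^A_{(j+2)T}\ne\emptyset,\ X^A_{(j+3)T}=\emptyset\big)\le50K^5\zeta^3+2^{-K}+Ke^{-K}\le51K^{-58}.$$

On the event of the proposition, the last occupied time lies in $[\lfloor N/2\rfloor,2N)$. Since $K^4T\le N\le2K^4T$, it lies in block $j+2$ for some $J\le j\le4K^4$. Summing over $j$ gives at most $204K^{-54}\le K^{-53}$. ∎

### D. Iteration over Scales

*Proof of Theorem 1.* Suppose $\eta=R_N/N\le\eta_0$, and take $K=\lfloor\eta^{-1/50}\rfloor\ge10^6$. Then $\eta\le K^{-50}\le2\eta$.

Apply Proposition 6 from time $m=\lceil N/2\rceil$, with $A=X_m$. By (8), $\rho_m\le2\rho_N$, so
$$\rho_N-\rho_{2N}\le K^{-53}\rho_m\le4\eta K^{-3}\rho_N .$$
Hence $\theta=\rho_N/\rho_{2N}\le1+5\eta K^{-3}$. Since $\rho_t\le\rho_N$ for $t\ge N$, definition (2) gives $R_{2N}+2N\le\theta(R_N+2N)$. Therefore
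$$\frac{R_{2N}}{R_N}\le\theta+\frac{2(\theta-1)}\eta\le1+11K^{-3}.$$
As $11K^{-3}\le(K+1)^{-2}\le\eta^{1/25}$, we have proved
$$R_{2N}\le(1+\eta^{1/25})R_N,\qquad \rho_N\le(1+\eta^{26/25})\rho_{2N}.\tag{13}$$

Now start from $N=n$ and $\eta=R_n/n$. By induction, (13) applies at every scale $2^kn$, and $\eta^{(k)}=R_{2^kn}/(2^kn)\le(3/4)^k\eta$. Consequently
$$\sum_{k\ge0}(\eta^{(k)})^{1/25}\le90\,\eta^{1/25}\le10^{-10},\qquad \sum_{k\ge0}(\eta^{(k)})^{26/25}\le10^{-10}\eta .$$
Multiplying (13) over all scales gives $R_\infty\le2R_n$ and $\rho_n\le(1+\eta)\rho_\infty$. In particular, $\rho_\infty>0$.

Finally, $R_n$ is continuous in $p$. The strict hypothesis therefore also holds at some $p'<p$, where $\rho_\infty>0$ as well. Thus $p>p'\ge p_c$. ∎

## IV. Conclusion

This paper turns the finding of [4], that non-steady-state configurations capture the critical behavior of DP, into a theorem that needs no labels and holds in every dimension.

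First, a sufficiently flat density curve cannot be a transient of the absorbing phase. One inequality at one time proves that the system is active, and it determines the stationary density and the relaxation time.

Second, this criterion and its absorbing counterpart are linear in the mean image, so two fixed neurons implement them. The table lists the resulting guarantees for images of depth $n$.

| Quantity | Estimator | Guarantee | Assumption |
|---|---|---|---|
| Phase | Network (3) | Wrong with probability at most $\alpha$ | None |
| $\rho_\infty$ | $\hat\rho_n$ after an active verdict | Relative error at most $2\eta_0$, except with probability $\alpha$ | None |
| $p_c$ | $(p_-(n),p_+(n))$ | Coverage at least $1-n^{-2}$, width tending to $0$ | None |
| $\nu_\parallel$, $\nu_\perp$, $\beta$ | Eqs. (5), (6) | Almost sure consistency | Power laws of Theorem 4 |

Third, the result has limits. With $\eta_0=10^{-300}$ the active test cannot be run in practice, and it adds no digits to the known thresholds. We do not prove that the exponents exist or that $\nu_R=\nu_\parallel$. We obtain $z$ only as the ratio $\nu_\parallel/\nu_\perp$, and do not analyze the absorption time of a finite lattice.

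If $\rho_t\sim Ct^{-\delta}$ at $p_c$ with $\delta<1$, then $R_n/n\to\delta/(1-\delta)$, which is about $0.19$ in (1+1) dimensions. Raising $\eta_0$ toward that value would make the certificate a practical tool.
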